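\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\CONGEST}{\textsf{CONGEST}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lx}{\mathsf{x}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Shrink}{\textnormal{\textsc{Shrink}}}
\newcommand{\Refine}{\textnormal{\textsc{Refine}}}
\newenvironment{algbox}[1]
{\begin{tcolorbox}[colback=white,arc=0pt,boxrule=1pt]\textbf{#1}\par}
{\end{tcolorbox}}

\title{Distributed Treewidth Approximation with Optimal Dependence\\ on the Diameter, with Applications to Matchings and Shortest Paths}
\author{Claude}
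\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of computing a tree decomposition of a communication network in the \CONGEST{} model. For a network of treewidth $\tau$ and diameter $D$, width $O(\tau)$ was known to be achievable only in $\tau^{O(\tau)}\cdot\Ot(D)$ rounds. The known algorithm with polynomial dependence on $\tau$ gives width $O(\tau^2\log n)$, in $\Ot(\tau^2D+\tau^3)$ rounds.

We give a randomized algorithm that computes a decomposition of width $O(\tau)$ and logarithmic depth in $\Ot(\tau D+\tau^{O(1)})$ rounds. We also prove that every constant-factor approximation of treewidth needs $\Omega(\tau D)$ rounds when $D\ge\tau$. The round complexity of the problem is thus $\widetilde\Theta(\tau D)$ once $D$ exceeds a fixed polynomial in $\tau$. The algorithm uses no augmenting paths. It finds separators by merging polynomial-size sketches of vertex cuts, along a hierarchy that it obtains recursively from a minor of the network. As applications, we get the same upper and lower bounds for exact maximum-weight matching in non-bipartite networks and for exact single-source shortest paths.
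\end{abstract}

\section{Introduction}

Many global problems on a network with $n$ nodes and diameter $D$ need $\widetilde\Omega(\sqrt n+D)$ rounds when messages are short~\cite{DHK}. The hard instances have a special shape, and a large body of work avoids this bound on structured networks. Networks of small treewidth $\tau$ are a central example. In such a network, any collection of disjoint connected groups of nodes can compute a sum or a minimum within each group in $\Ot(\tau D)$ rounds, and $\tau D$ is the right bound for this basic task~\cite{HIZ16,HIZ21}.

To use small treewidth for anything beyond aggregation, one usually starts by computing a tree decomposition. Here the known algorithms offer a choice between two losses. One can have width $O(\tau)$ in a number of rounds that is exponential in $\tau$~\cite{JLMT}, or a polynomial number of rounds and width $O(\tau^2\log n)$~\cite{IKNS}. Both algorithms also pay at least $\tau^2D$, because they find minimum vertex cuts one augmenting path at a time. This leaves two questions. Can width $O(\tau)$ be achieved with polynomial dependence on $\tau$? And can the cost in terms of $D$ be brought down to that of a single aggregation, up to polylogarithmic factors?

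We answer both questions positively, with one algorithm, and show that the resulting dependence on $D$ is optimal. We first fix the model, then review earlier work and state the results.

\subsection{The \CONGEST{} Model}

The network is a connected graph $G$ with $n\ge2$ nodes, which have distinct $O(\log n)$-bit identifiers. In each synchronous round, a node may send $O(\log n)$ bits to each neighbor. Initially a node knows $n$ and its incident edges. It does not know $\tau$. A breadth-first search gives all nodes the value of $D$ up to a factor of two, and lets them combine one word each in $O(D)$ rounds. As usual in this model~\cite{Peleg,IKNS,JLMT}, only rounds are counted and local computation is unrestricted.

\begin{definition}
A \emph{tree decomposition} of $G$ is a rooted tree whose nodes carry sets of vertices, called \emph{bags}. Every edge of $G$ must lie in some bag, and the bags containing any one vertex must form a nonempty subtree. The \emph{width} is the largest size of a bag minus one, and the \emph{treewidth} of $G$ is the least possible width. The network \emph{computes} a decomposition if every node learns the highest bag containing it and all ancestors of that bag.
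\end{definition}

Our algorithms do use superpolynomial local computation. This appears to be necessary for width $O(\tau)$, since approximating treewidth within a constant factor is hard under the Small Set Expansion hypothesis~\cite{WAPL}.

\subsection{Connection to Existing Work}

\subparagraph{Distributed tree decompositions.} Jauregui, Li, Montealegre and Todinca~\cite{JLMT}, in a paper whose first version is due to Li, compute width $O(\tau)$ and depth $O(\log n)$ in $\tau^{O(\tau)}\cdot\Ot(D)$ rounds. Izumi, Kitamura, Naruse and Schwartzman~\cite{IKNS} compute width $O(\tau^2\log n)$ and depth $O(\log n)$ in $\Ot(\tau^2D+\tau^3)$ rounds. They use this to solve exact shortest paths in $\Ot(\tau^2D+\tau^5)$ rounds and unweighted bipartite matching in $\Ot(\tau^4D+\tau^7)$ rounds. These two papers are the closest to ours.

\subparagraph{Shortcuts.} We communicate through the low-congestion shortcuts of Ghaffari and Haeupler~\cite{GH}. For treewidth $\tau$, Haeupler, Izumi and Zuzic~\cite{HIZ16,HIZ21} give shortcuts with dilation $O(\tau D)$ and congestion only $\Ot(\tau)$. So a long message adds to the cost of an aggregation and does not multiply it. Our aim is therefore to use only polylogarithmically many aggregations, each on messages of $\tau^{O(1)}$ bits.

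\subparagraph{Sequential and parallel algorithms.} Bodlaender~\cite{Bod} reduces a graph by contracting edges or deleting vertices, decomposes the smaller graph, and then repairs the width by dynamic programming. See also~\cite{BH} for a parallel algorithm and~\cite{KLS} for a recent one that contracts larger sets. We follow this outline, including Bodlaender's observation that two vertices with many common neighbors cannot be separated. The repair steps in these algorithms are exponential in $\tau$. Ours needs only polynomial communication. It uses the top-down splitting of Reed~\cite{Reed} and Lagergren~\cite{Lag}, with balance tested on a random sample as in Feige and Mahdian~\cite{FM}.

\subparagraph{Sketches.} Kratsch and Wahlstr\"om~\cite{KW} showed that all vertex cuts among $k$ terminals can be stored in $k^{O(1)}$ bits. Assadi, Khanna, Li and Tannen~\cite{AKLT} sketch maximum matchings by eliminating the non-terminal block of the Tutte matrix, and obtain cut sketches through a reduction to matching. We use both of their steps. To cover weights as well, we combine them with Warren's theorem~\cite{War}. Counting by zero or sign patterns of polynomials is a standard technique; see, for instance, Nelson's bound on the number of representable matroids~\cite{Nel}.

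\subsection{Our Results}

\subparagraph{Tree decompositions.} We compute a decomposition of width less than $16\tau$ and depth $O(\log n)$ in $\Ot(\tau D+\tau^{37})$ rounds (Theorem~\ref{thm:main}). A variant takes $\Ot(\tau^2D+\tau^{10})$ rounds. We have not tried to optimize the additive terms. They are large, and for small $D$ the algorithm of~\cite{IKNS} is faster if its larger width is acceptable.

\subparagraph{Lower bound.} Approximating the treewidth within any constant factor takes $\Omega(\tau D)$ rounds for $D\ge\tau$ (Theorem~\ref{thm:lower}). Our algorithm is therefore optimal up to polylogarithmic factors when $D\ge\tau^{36}$. We do not determine the best additive term.

\subparagraph{Matchings and shortest paths.} A maximum-weight matching and exact distances from a source can also be computed in $\Ot(\tau D+\tau^{37})$ rounds, and both need $\Omega(\tau D)$ rounds (Theorem~\ref{thm:apps}). For matching, the network need not be bipartite.

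\subparagraph{Organization.} Section~\ref{sec:sketch} bounds the size of the sketches, and Section~\ref{sec:dp} shows how the network combines them. Section~\ref{sec:td} contains the decomposition algorithm and the lower bound. Section~\ref{sec:apps} gives the applications, and Section~\ref{sec:concl} lists some open questions.

\subparagraph{Notation.} The symbol $\Ot(\cdot)$ hides factors polylogarithmic in $n$. ``With high probability'' (w.h.p.) means with probability at least $1-n^{-c}$, for any desired constant $c$. For a vertex set $C$ of a graph $H$, we write $N_H(C)$ for the set of vertices outside $C$ that have a neighbor in $C$. We use two standard facts about a graph of treewidth at most $t$. Its minors have treewidth at most $t$, and if it has $h$ vertices then it has at most $th$ edges.

\section{Sketches for Matchings and Vertex Cuts}\label{sec:sketch}

A \emph{piece} is a graph $P$ with an ordered set $T$ of \emph{terminals}. Its other vertices are \emph{internal}. Two pieces with the same terminals and disjoint internal vertices can be \emph{glued} by taking their union. A terminal can be \emph{forgotten} by declaring it internal. Parallel edges will have no effect on anything below.

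\begin{definition}
Suppose that $P$ has nonnegative integer edge weights. Its \emph{matching table} assigns to each $S\subseteq T$ the largest weight $F_P(S)$ of a matching that covers no vertex of $T\setminus S$.

A labeling of the vertices of $P$ by $\la,\lb,\lx$ is \emph{proper} if no edge joins an $\la$-vertex to a $\lb$-vertex. Fix an integer $t\ge1$. The \emph{cut table} of $P$ assigns to each $\sigma:T\to\{\la,\lb,\lx\}$ the least number $c_P(\sigma)$ of internal $\lx$-vertices in a proper labeling that extends $\sigma$. We set $c_P(\sigma)=t+2$ if there is no such labeling or if this number exceeds $t+2$.
\end{definition}

Both operations can be carried out on tables alone. If $P$ is obtained by gluing $P_1$ and $P_2$, then
\begin{equation}\label{eq:glue}
F_P(S)=\max_{S_1\subseteq S}\big(F_{P_1}(S_1)+F_{P_2}(S\setminus S_1)\big),\qquad
c_P(\sigma)=\min\{t+2,\;c_{P_1}(\sigma)+c_{P_2}(\sigma)\}.
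\end{equation}
If $P'$ is obtained from $P$ by forgetting $v$, and $(\sigma,\cdot)$ denotes $\sigma$ extended by a label for $v$, then
\begin{equation}\label{eq:forget}
F_{P'}(S)=F_P(S\cup\{v\}),\qquad
c_{P'}(\sigma)=\min\{t+2,\;c_P(\sigma,\la),\;c_P(\sigma,\lb),\;1+c_P(\sigma,\lx)\}.
\end{equation}
A table has exponentially many entries, but few tables actually occur.

\begin{theorem}\label{thm:sketch}
Let $k\ge1$ and $\Delta,n\ge2$.
\begin{enumerate}
\item[(i)] Pieces with $k$ terminals have $2^{O(k^2(k+\log\Delta))}$ distinct matching tables with entries at most $\Delta$.
\item[(ii)] Pieces with $k$ terminals and at most $n$ internal vertices have $2^{O(k^3t^3\log n)}$ distinct cut tables.
\end{enumerate}
\end{theorem}

The \emph{sketch} of a piece is the list of its terminals, together with the position of its table in the sorted list of all tables that occur. For bounded size and weights, each node can generate the latter list by exhaustive search. A node can therefore decode sketches, apply \eqref{eq:glue} and \eqref{eq:forget}, and encode the result.

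\subsection{An $\Ot(k^3)$ Size Sketch for Weighted Matchings}

We use the following theorem of Warren~\cite{War}. If $p_1,\dots,p_m$ are real polynomials of degree at most $d$ in $\ell\le m$ variables, then they take at most $(4edm/\ell)^\ell$ sign vectors in $\{-,+\}^m$.

\begin{proof}[Proof of Theorem~\ref{thm:sketch}(i)]
Let $I$ be the set of internal vertices of $P$. Take two copies of $P$, and join each vertex $v$ to its copy $\hat v$ by an edge of weight zero. For $S\subseteq T$, let $V_S$ consist of $I\cup S$ and the copies of these vertices. The heaviest perfect matching on $V_S$ has weight $2F_P(S)$. Indeed, it restricts to a matching in each copy, and any matching on $I\cup S$ can be mirrored and then completed by edges $v\hat v$.

Let $\mathbf M$ be the Tutte matrix~\cite{Tut} of the doubled graph, with entries $\pm x_e\beta^{\omega(e)}$ for an edge $e$ of weight $\omega(e)$. The principal minor $\det\mathbf M[V_S]$ is the square of a Pfaffian, which has one distinct monomial for each perfect matching on $V_S$. Hence this minor has degree $4F_P(S)$ in $\beta$, and its leading coefficient is the square of a nonzero polynomial in the $x_e$. Fix real values of the $x_e$ that make all $2^k$ leading coefficients positive. Then, for all sufficiently large $\beta$,
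\begin{equation}\label{eq:size}
\beta^{4F_P(S)-1}<\det\mathbf M[V_S]<\beta^{4F_P(S)+1}\qquad\text{for every }S\subseteq T.
\end{equation}
There are finitely many tables to count. Choose one piece for each of them, and one $\beta>1$ that satisfies \eqref{eq:size} for all the chosen pieces.

By \eqref{eq:size}, the number $a=\det\mathbf M[V_\emptyset]$ is nonzero. Let $\mathbf\Sigma$ be the Schur complement of the block $\mathbf M[V_\emptyset]$. It is a $2k\times2k$ matrix, and $\det\mathbf M[V_S]=a\cdot\det\mathbf\Sigma[S\cup\hat S]$. Now regard $a$ and the entries of $\mathbf\Sigma$ as $4k^2+1$ variables, and define
\[
p_{S,j}=a\cdot\det\mathbf\Sigma[S\cup\hat S]-\beta^{4j+1}\qquad(S\subseteq T,\ 0\le j\le\Delta).
\]
These $2^k(\Delta+1)$ polynomials have degree at most $2k+1$ and do not depend on the piece. At the point given by $P$, inequality \eqref{eq:size} shows that $p_{S,j}$ is negative for $j\ge F_P(S)$ and positive for $j<F_P(S)$. So distinct tables give distinct sign vectors. Warren's theorem gives the bound, after repeating polynomials if there are fewer of them than variables.
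\end{proof}

\subsection{An $\Ot(k^3t^3)$ Size Sketch for Vertex Cuts}

This is the vertex version of the reduction in~\cite{AKLT}, which rests on the classical correspondence between disjoint paths and bipartite matchings~\cite{Hof}.

\begin{proof}[Proof of Theorem~\ref{thm:sketch}(ii)]
Record the edges between terminals in $k^2$ bits, and delete them. These bits identify the labelings $\sigma$ that are already improper on $T$. Replace each terminal by $t+2$ \emph{twins} with the same neighbors. For any remaining $\sigma$, let $\kappa(\sigma)$ be the largest number of vertex-disjoint paths that lead from twins of $\la$-terminals, through internal vertices, to twins of $\lb$-terminals.

We claim that $c_P(\sigma)=\min\{t+2,\kappa(\sigma)\}$. A set of internal vertices is the set of internal $\lx$-vertices of a proper extension of $\sigma$ exactly when it meets every path of this kind. By Menger's theorem, $\kappa(\sigma)$ is the least size of a set of internal vertices and twins that meets all these paths. A set of size at most $t+1$ misses some twin of each terminal, so its internal vertices already meet all the paths. The claim follows.

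Next, form a bipartite piece $P'$ with unit weights. Each internal vertex or twin $v$ gives two vertices $v^-$ and $v^+$, which are terminals of $P'$ if $v$ is a twin. There is an edge $v^-v^+$ for each internal $v$, and an edge $u^-v^+$ for each ordered pair of adjacent vertices $u,v$. Let $S_\sigma$ contain $v^-$ for every twin $v$ of an $\la$-terminal, and $v^+$ for every twin $v$ of a $\lb$-terminal. The edges $v^-v^+$ form a matching that covers exactly the internal vertices of $P'$. When the terminals in $S_\sigma$ are available, disjoint augmenting paths of this matching correspond to the disjoint paths counted by $\kappa(\sigma)$. Hence
\[
\kappa(\sigma)=F_{P'}(S_\sigma)-F_{P'}(\emptyset).
\]
The cut table is thus determined by $k^2$ bits and a matching table with $2k(t+2)$ terminals and entries at most $2n$. Part~(i) completes the proof.
\end{proof}

\section{Dynamic Programming in the Network}\label{sec:dp}

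From now on, all nodes know an integer $t$, which is a guess for $\tau$. A procedure may \emph{fail}. Failures are announced to the whole network in $O(D)$ rounds, and w.h.p.\ they will occur only if $\tau>t$.

\subsection{Merging Long Messages}

A family of \emph{parts} is a family of disjoint connected sets of nodes. Each part is named after one of its members, its \emph{leader}, and every member knows the name. We rely on two known results.

\begin{itemize}
\item \textbf{Shortcuts} (\cite{HIZ16} and \cite[Theorem 1 and Lemma 1]{HIZ21}). If $\tau\le t$, then in $\Ot(tD+t^2)$ rounds one can assign to each part, w.h.p., a subgraph of diameter $O(tD)$ that contains it, so that every edge lies in $\Ot(t)$ of the subgraphs.
\item \textbf{Scheduling}~\cite{Gha}. Suppose that each algorithm in a collection takes at most $d$ rounds, and that together they send at most $c$ messages over each edge. Then w.h.p.\ they can all be run in $\Ot(c+d)$ rounds.
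\end{itemize}

Gluing cannot be applied to a sketch word by word, so a node must receive a whole sketch before using it. For this reason we combine sketches in only logarithmically many stages.

\begin{lemma}\label{lem:merge}
Suppose that the nodes of each part hold $b$-bit items, on which a binary operation is defined. In $\Ot(t(D+t+b))$ rounds, all parts can combine their items, two at a time in some order, and deliver the result to their members. Within the same bound the computation can then be run backwards: starting from the leader, each combining step turns a $b$-bit instruction for its output into instructions for its two inputs. W.h.p., the procedure fails only if $\tau>t$.
\end{lemma}

\begin{proof}
Run the shortcut construction, stopping it at its time bound. Fail if an edge lies in more subgraphs than the guarantee allows. From each leader, grow a breadth-first tree of depth $O(tD)$ in the subgraph of its part, and fail if the tree misses a member. By scheduling, this takes $\Ot(tD+t^2)$ rounds.

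Each node first combines its own items. We then halve the number of items in every part $\lceil\log_2n\rceil$ times. For one halving, each holder of an item creates a token. Going up the tree, each node pairs the tokens present at it and passes at most one unpaired token to its parent. All holders but at most one are now paired, by edge-disjoint paths of the tree. In each pair, one holder sends its item along the path, and the other combines the two items. The paths have length $O(tD)$, and over all parts each edge carries $\Ot(tb)$ messages. Scheduling gives the stated bound. The last item is sent to the leader and broadcast along the tree. The backward pass uses the same paths in reverse.
\end{proof}

We call one use of Lemma~\ref{lem:merge} a \emph{merge}. One merge lets every part learn the $j$ smallest distinct identifiers held by its members, with $b=O(j\log n)$. Connected components of a subgraph can be turned into parts with $O(\log n)$ merges, by Bor\r{u}vka's algorithm~\cite{GH}.

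We will also work on minors of $G$. Such a minor $H$ is given by a family of parts, one for each vertex, and two vertices are adjacent exactly when some edge of $G$ joins their parts. Disjoint connected vertex sets of $H$ correspond to disjoint connected sets of nodes, so merges can be run on them as well.

\subsection{Rankings}

It is convenient to describe a shallow decomposition by one number for each vertex.

\begin{definition}
Let $r:V(H)\to\{1,\dots,L\}$. A \emph{level-$i$ component} is a connected component $Q$ of the subgraph induced by the vertices with $r\ge i$. Its \emph{core} is $\core(Q)=\{v\in Q:r(v)=i\}$. Its \emph{children} are the level-$(i+1)$ components contained in it. We call $r$ an \emph{$(L,w)$-ranking} if every core has at most $w$ vertices.
\end{definition}

The restriction of an $(L,w)$-ranking to an induced subgraph is again an $(L,w)$-ranking. Moreover,
\begin{equation}\label{eq:nbr}
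\text{every vertex of $N_H(Q)$ lies in the core of a proper ancestor of $Q$.}
\end{equation}
Indeed, a neighbor $v$ of a level-$i$ component $Q$ has $r(v)<i$, and it belongs to the level-$r(v)$ component that contains $Q$.

For a connected set $C\subseteq V(H)$ and a set $Z\supseteq N_H(C)$, let $P(C,Z)$ be the piece with vertex set $C\cup Z$, with terminals $Z$, and with all edges of $H$ that have an end in $C$. The set $Z$ may intersect $C$.

\begin{lemma}\label{lem:dp}
Let $H$ be a minor of $G$ with a given $(O(\log n),w)$-ranking. Suppose that we are given disjoint connected sets $C$, each of which knows a set $Z_C\supseteq N_H(C)$ of at most $z$ vertices. Let $b$ bound the length of a sketch with $z+O(w\log n)$ terminals. With polylogarithmically many merges on $b$-bit items, every $C$ learns the table of $P(C,Z_C)$.

For cut tables, if the leader of $C$ then selects an entry of value at most $t+1$, the vertices of $C$ can learn their labels in a labeling that attains it. For matching tables with $H=G$, the nodes can likewise learn a matching that attains any selected entry.
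\end{lemma}

\begin{proof}
Restrict the ranking to $C$ and compute its components at every level. For such a component $Q$, let $T(Q)$ be the union of $Z_C$ and the cores of $Q$ and its ancestors. The nodes of $Q$ learn $T(Q)$ with one merge per level. By \eqref{eq:nbr}, $T(Q)$ contains $N_H(Q)$.

We compute the sketch of $P(Q,T(Q))$ for all $Q$, from the deepest level up. This piece is obtained by gluing the following pieces, all with terminals $T(Q)$, to the edgeless piece on $T(Q)$:
\begin{itemize}
\item for each edge with an end in $\core(Q)$ and no end in a child of $Q$, the piece consisting of that edge;
\item for each child $Q'$, the piece $P(Q',T(Q'))$ with the terminals in $T(Q')\setminus T(Q)$ forgotten.
\end{itemize}
The internal vertices of the piece for $Q'$ are $Q'\setminus Z_C$, so these pieces have disjoint internal vertices. Each of their sketches is known to a node of $Q$, namely an endpoint of the edge or the leader of $Q'$. One merge, with operation \eqref{eq:glue}, therefore handles an entire level. At the top we have $Q=C$, and we forget $T(C)\setminus Z_C$.

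To recover a solution, run the merges backwards, from the top level down. An instruction names a table entry. At each step it is replaced by entries that attain the optimum in \eqref{eq:glue} or \eqref{eq:forget}. For cut tables all the values met are at most $t+1$, so none of them has been truncated. A vertex receives its label at the step where it was forgotten, or from the selected entry if it lies in $Z_C$, and a merge announces the label. For matching tables, a single edge is taken exactly when its instruction $S$ contains both of its ends.
\end{proof}

\section{The Tree Decomposition Problem}\label{sec:td}

This section proves our two main results.

\begin{theorem}\label{thm:main}
There is a randomized \CONGEST{} algorithm that, on any network of treewidth $\tau$ and diameter $D$, w.h.p.\ computes a tree decomposition of width less than $16\tau$ and depth $O(\log n)$ in $\Ot(\tau D+\tau^{37})$ rounds.
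\end{theorem}

\begin{theorem}\label{thm:lower}
For every constant $\alpha\ge1$, every sufficiently large $t$, and every $d\ge t$, there is a family of networks of treewidth $\tau=\Theta(t)$ and diameter $O(d)$ with the following property. Any algorithm after which, with probability at least $2/3$, all nodes know a number in $[\tau,\alpha\tau]$ needs $\Omega(td)$ rounds. The same bound holds for computing a tree decomposition of width at most $\alpha\tau$.
\end{theorem}

Lemma~\ref{lem:dp} finds small separators quickly, but only once a ranking is available. We obtain a ranking by recursion. We \emph{shrink} the graph to a minor of half the size, rank the minor, and \emph{lift} this ranking to a much wider one of the original graph. We then use the wide ranking to \emph{refine} it into a narrow one. The width of the refined ranking depends only on $t$, so the losses do not accumulate.

\subparagraph{Parameters.} Let $\rho=\Theta(\log n)$ with a sufficiently large constant, and set
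\[
L=\lfloor\log_{4/3}n\rfloor+1,\qquad w_0=2t+2,\qquad q=w_0L,\qquad s=24t^4q(\rho+1)=\Ot(t^5).
\]

\subsection{Shrinking}

\begin{algbox}{$\Shrink(H)$}
\begin{enumerate}
\item Make every vertex an \emph{active} cluster. Repeat $\rho$ times:
\begin{enumerate}
\item \emph{Freeze} each active cluster that has at least $s$ vertices or at least $s$ neighboring clusters.
\item Each active cluster tosses a fair coin. A cluster with tails that is adjacent to an active cluster with heads joins one such cluster.
\end{enumerate}
Apply (a) once more. Call the frozen clusters \emph{hubs} and the active clusters \emph{leaves}. Fail if two leaves are adjacent.
\item Call a leaf \emph{light} if it is adjacent to fewer than $2t$ hubs, and \emph{heavy} otherwise. Two hubs are \emph{partners} if some light leaf is adjacent to both. For each pair of partners, \emph{mark} the $q$ light leaves with the smallest names that are adjacent to both, or all of them if there are fewer.
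\item Discard the unmarked light leaves, contract every other cluster to a vertex, and return the resulting minor $H'$.
\end{enumerate}
\end{algbox}

Every cluster has at most $s^2$ vertices. To see this, note that a cluster grows only while it has fewer than $s$ vertices and fewer than $s$ neighbors, and that each cluster joining it has fewer than $s$ vertices.

\begin{lemma}\label{lem:shrink}
$\Shrink$ can be implemented with polylogarithmically many merges on items of $\Ot(t^5)$ bits and $\Ot(t)$ further rounds. If $\tau\le t$, then w.h.p.\ it does not fail, and $|V(H')|\le|V(H)|/2$.
\end{lemma}

\begin{proof}
Let $h=|V(H)|$, and assume first that $\tau\le t$.

\emph{Leaves are non-adjacent.} Consider the active clusters that have an active neighbor. In step 1(b), each of them joins another cluster with probability at least $1/4$. An active cluster with no active neighbor never acquires one. So the expected number of these clusters falls by a factor of $3/4$ in each iteration, and w.h.p.\ none is left at the end.

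\emph{There are few hubs.} At most $h/s$ clusters are frozen because of their size. At any time the graph of clusters is a minor of $H$, so it has at most $th$ edges. Each application of step 1(a) thus freezes at most $2th/s$ clusters because of their degree. The number $p$ of hubs is therefore at most $3t(\rho+1)h/s$.

\emph{Few leaves are kept.} Suppose that there are $p'$ heavy leaves. Counting their edges to hubs gives $2tp'\le t(p+p')$, so $p'\le p$. We next claim that
\begin{equation}\label{eq:partners}
\text{any set of $j$ hubs contains at most $2t^3j$ pairs of partners.}
\end{equation}
Say that a light leaf \emph{witnesses} the pairs of hubs adjacent to it. It witnesses fewer than $2t^2$ pairs. Among the given hubs, take a maximal collection of distinct pairs that are assigned distinct witnesses. Contracting each assigned leaf into one hub of its pair shows that the chosen pairs are edges of a minor on $j$ vertices. So at most $tj$ pairs are chosen. By maximality, every pair of partners in the set is witnessed by an assigned leaf, which proves \eqref{eq:partners}. Thus at most $2t^3qp$ leaves are marked, and
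\[
|V(H')|\le(2+2t^3q)\,p\le4t^3q\cdot\frac{3t(\rho+1)h}{s}=\frac h2 .
\]

\emph{Implementation.} Step 1 needs only lists of at most $s$ names, and it leaves each leaf with the list of its neighbors. In step 2 a hub may have too many partners to list, so we process the hubs in $\lfloor\log_2n\rfloor+1$ phases. In each phase, every light leaf determines which of its neighbors are still unprocessed, and sends this list across its edges. Every unprocessed hub collects up to $8t^3+1$ names of unprocessed partners. If it has at most $8t^3$ of them, it collects for each one the $q$ smallest names of witnesses, notifies these leaves, and becomes processed. A pair of partners is handled when the first of the two is processed. We fail if some hub is never processed. If $\tau\le t$, then \eqref{eq:partners} shows that each phase processes at least half of the remaining hubs, so this failure does not occur.
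\end{proof}

\subsection{Lifting}

Lifting needs no communication, and it is valid whenever $\Shrink$ has not failed.

\begin{lemma}\label{lem:lift}
Let $r'$ be an $(L,w_0)$-ranking of $H'=\Shrink(H)$. Give each vertex of a kept cluster the rank of that cluster, and give rank $L+1$ to each vertex of a discarded leaf. The result is an $(L+1,\,w_0s^2)$-ranking of $H$.
\end{lemma}

\begin{proof}
Leaves are non-adjacent, so the level-$(L+1)$ components are the discarded leaves. Each of them has fewer than $s$ vertices.

Now let $i\le L$. Suppose that a discarded leaf is adjacent to two hubs $u$ and $v$ of rank at least $i$. We claim that $u$ and $v$ lie in the same level-$i$ component of $H'$. Since this leaf was not marked, $q$ marked leaves are adjacent to both $u$ and $v$. Those of rank less than $i$ are neighbors of the level-$i$ component of $H'$ that contains $u$. By \eqref{eq:nbr}, there are at most $w_0(L-1)<q$ of them. Hence some marked common neighbor has rank at least $i$, and the claim follows.

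Take a path in a level-$i$ component $Q$ of $H$ between two kept clusters. It enters and exits each discarded leaf through hubs, so by the claim every such visit can be rerouted within a level-$i$ component of $H'$. All kept clusters in $Q$ thus lie in one level-$i$ component of $H'$. At most $w_0$ of them have rank $i$, so $|\core(Q)|\le w_0s^2$.
\end{proof}

\subsection{Refining}

A proper labeling is \emph{balanced for} a vertex set $Z$ if it has at most $t+1$ vertices labeled $\lx$, and each of the labels $\la$ and $\lb$ is used on at most $2|Z|/3$ vertices of $Z$. A graph of treewidth at most $t$ has such a labeling for every $Z$ \cite[Lemma 7.20]{CFK}. Let $y=\Theta(t\log n)$ with a sufficiently large constant.

\begin{algbox}{$\Refine(H,r)$}
Build a new ranking, starting with all vertices unranked. For $i=1,\dots,L$, do the following in parallel for every component $C$ of the subgraph induced by the unranked vertices.
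\begin{enumerate}
\item Collect $U=N_H(C)$ and a uniformly random set $Y\subseteq C$ of size $\min\{y,|C|\}$.
\item Compute the cut table of $P(C,U\cup Y)$ by Lemma~\ref{lem:dp}, using the old ranking $r$.
\item Find a labeling of this piece that is balanced for $U$, and another that is balanced for $Y$. Fail if either does not exist. Let $X_U$ and $X_Y$ be their sets of $\lx$-vertices.
\item Give the new rank $i$ to the vertices of $(X_U\cup X_Y)\cap C$.
\end{enumerate}
Fail if some vertex is still unranked.
\end{algbox}

\begin{lemma}\label{lem:refine}
Given an $(O(\log n),w)$-ranking $r$ with $w\ge t$, $\Refine$ uses polylogarithmically many merges on items of $\Ot(w^3t^3)$ bits. If it does not fail, it returns an $(L,w_0)$-ranking in which every component, at every level, has at most $6t+6$ neighbors. If $\tau\le t$, then w.h.p.\ it does not fail.
\end{lemma}

\begin{proof}
The sets $C$ in iteration $i$ are exactly the level-$i$ components of the new ranking. Their cores have size at most $|X_U|+|X_Y|\le w_0$.

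\emph{Neighborhoods stay small.} We show $|U|\le6t+6$ by induction. In the first iteration $U$ is empty. Let $C'\subseteq C$ be a component in the next iteration. It is connected and avoids $X_U$, so the first labeling is constant on it, say equal to $\la$. A neighbor of $C'$ inside $C$ lies in $X_U\cup X_Y$. A neighbor outside $C$ lies in $U$, and it either is in $X_U$ or has the label $\la$. Hence
\[
|N_H(C')|\le|X_U|+|X_Y|+\tfrac23|U|\le(2t+2)+(4t+4).
\]

\emph{Components shrink.} By the same reasoning for the second labeling, $|C'\cap Y|\le2|Y|/3$. If $Y=C$, this gives $|C'|\le3|C|/4$. Otherwise, consider all sets of more than $3|C|/4$ vertices that are components of $H[C]-X$ for some $X$ of size at most $w_0$. There are at most $(n+1)^{w_0}$ such sets, since each $X$ gives at most one. By Hoeffding's inequality, each of them contains at most $2y/3$ sampled vertices with probability at most $e^{-y/72}$. W.h.p.\ this happens for none of them, and again $|C'|\le3|C|/4$. Since $(3/4)^Ln<1$, every vertex is ranked after $L$ iterations. If $\tau\le t$, then every piece in step 2 has treewidth at most $t$, so step 3 does not fail.

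\emph{Implementation.} To sample $Y$, each vertex draws a random $O(\log n)$-bit key, and a merge keeps the $y$ smallest keys. Both $U$ and $Y$ consist of terminals, so balance can be read off the labels of the terminals. In step 3 the leader looks for a $\sigma$ with the required balance such that $c_P(\sigma)+|\sigma^{-1}(\lx)|\le t+1$, where $P=P(C,U\cup Y)$. Lemma~\ref{lem:dp} extends $\sigma$ to the whole piece. All sketches have $\Ot(w)$ terminals, so they have $\Ot(w^3t^3)$ bits by Theorem~\ref{thm:sketch}(ii).
\end{proof}

\subsection{An $\Ot(\tau D+\tau^{O(1)})$ Round Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a guess $t$, and let $J=\lfloor\log_2n\rfloor+1$. Set $H_0=G$ and $H_{j+1}=\Shrink(H_j)$ for $j<J$. Fail if $H_J$ is not empty. Then, for $j=J-1,\dots,0$, lift the $(L,w_0)$-ranking of $H_{j+1}$ to $H_j$ by Lemma~\ref{lem:lift}, and apply $\Refine$ to obtain an $(L,w_0)$-ranking of $H_j$. By Lemmas~\ref{lem:shrink} and~\ref{lem:refine}, if $\tau\le t$ then w.h.p.\ no step fails.

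The lifted rankings have width $w=w_0s^2=\Ot(t^{11})$, so all items have $\Ot(w^3t^3)=\Ot(t^{36})$ bits. There are polylogarithmically many merges in total. By Lemma~\ref{lem:merge}, the guess takes $\Ot(tD+t^{37})$ rounds, whether or not it fails.

Suppose that it does not fail. The components of the final ranking of $G$ form a rooted tree of depth at most $L$, since $G$ is connected. Give a component $Q$ the bag $\core(Q)\cup N_G(Q)$, which has at most $8t+8$ vertices. Each vertex lies in exactly one core. An edge lies in the bag of the component whose core contains an endpoint of largest rank. If $v\in N_G(Q)$, then $v$ lies in the core or in the neighborhood of the parent of $Q$. So the bags containing $v$ form a subtree, whose top is the component with $v$ in its core. We thus have a tree decomposition of width at most $8t+7$. One merge per level gives every node the bags of the components that contain it.

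Finally, try $t=1,2,4,\dots$ until a guess does not fail. W.h.p.\ this happens for some $t\le2\tau-1$. The width is then at most $16\tau-1$, and the total number of rounds is $\Ot(\tau D+\tau^{37})$.
\end{proof}

The recursion can be replaced by the algorithm of~\cite{IKNS}. Ranking each vertex by the depth of the highest bag that contains it turns their decomposition into an $(O(\log n),\Ot(\tau^2))$-ranking. One call to $\Refine$ for each guess $t$ then gives width less than $16\tau$ in $\Ot(\tau^2D+\tau^{10})$ rounds in total.

\subsection{An $\Omega(\tau D)$ Round Lower Bound}\label{sec:lower}

We reduce from set disjointness. Alice has $\mathbf x\in\{0,1\}^\Gamma$, Bob has $\mathbf y\in\{0,1\}^\Gamma$, and they must decide whether $x_i=y_i=1$ for some $i$. This takes $\Omega(\Gamma)$ bits of communication, even with shared randomness and error $1/3$~\cite{KS}. The network and the simulation below are of the kind used by Das Sarma et al.~\cite{DHK}, and for bounded treewidth in~\cite{HIZ16}. What we add is a way to make the treewidth itself depend on the answer.

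\subparagraph{Construction.} Let $\ell=td$, $\Gamma=\ell^2$ and $g=\lfloor\alpha(t+2)\rfloor+1$. Take $\Gamma$ \emph{bundles}, each consisting of $g^2$ disjoint paths indexed by the vertices of the $g\times g$ grid. Every path has one node at each \emph{position} $0,1,\dots,\ell$. Add a further path of \emph{centers} $c_0,\dots,c_t$. The center $c_j$ has position $jd$, and it is adjacent to the node at position $jd$ of every path in every bundle.

If $x_i=1$, Alice adds the horizontal edges of the grid among the nodes at position $0$ in bundle $i$. If $y_i=1$, Bob adds the vertical edges of the grid among the nodes at position $\ell$ in bundle $i$.

\begin{lemma}\label{lem:sim}
Suppose that $\mathbf x$ affects only nodes at positions at most $1$, and $\mathbf y$ only nodes at positions at least $\ell-1$. Then Alice and Bob can simulate $R\le\ell/3$ rounds of any algorithm with $O(R\log n)$ bits, so that Alice learns the output of $c_0$.
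\end{lemma}

\begin{proof}
After $j$ rounds, Alice will know the states of all nodes at positions at most $\ell-2-j$, and Bob will know those at positions at least $2+j$. This holds for $j=0$. For the next round, Alice lacks only the messages sent from positions at least $\ell-1-j$ to positions at most $\ell-3-j$. Only edges between centers change the position by more than one, so there is at most one such message. Bob knows the state of its sender, because $\ell-1-j\ge2+j$, and he sends the message to Alice. The other direction is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Every node is within distance $d/2+1$ of a center, and $t\le d$, so the diameter is $O(d)$. Contracting the paths gives a $K_{t+1,t+1}$ minor, so $\tau\ge t+1$.

Delete the $t+1$ centers. Bundle $i$ is now a forest unless $x_i=y_i=1$. In that case it is a subdivision of the $g\times g$ grid with every vertex split into two adjacent vertices, and its treewidth is between $g$ and $2g+1$. Therefore $\tau\le t+2$ if the inputs are disjoint, and $g\le\tau\le2g+t+2=O(t)$ otherwise. Since $g>\alpha(t+2)$, a number in $[\tau,\alpha\tau]$ decides disjointness.

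If an algorithm finds such a number in $\ell/3$ rounds, then Lemma~\ref{lem:sim} solves disjointness with $O(\ell\log n)$ bits. Here $n=O(\ell^3g^2)$, so this is $o(\Gamma)$, a contradiction for large $t$. Finally, the width of a computed decomposition can be announced in $O(d)$ more rounds, which is less than $\ell/6$ for large $t$.
\end{proof}

\section{The Matching and Shortest Path Problems}\label{sec:apps}

In this section, edge weights are nonnegative integers bounded by a polynomial in $n$. For shortest paths, the two directions of an edge may have different weights, and either direction may be absent.

\begin{theorem}\label{thm:apps}
A maximum-weight matching, and the exact distances from a given source to all nodes, can be computed w.h.p.\ in $\Ot(\tau D+\tau^{37})$ rounds. For all sufficiently large $t$ and all $d\ge t$, both problems need $\Omega(td)$ rounds on networks of treewidth at most $t+2$ and diameter $O(d)$.
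\end{theorem}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:main}. It gives an $(O(\log n),O(\tau))$-ranking of $G$. The width of its decomposition is an upper bound on $\tau$ of size $O(\tau)$, which we use as the guess in all later merges.

\emph{Matching.} Apply Lemma~\ref{lem:dp} to matching tables, with $C=V(G)$ and $Z_C=\emptyset$. By Theorem~\ref{thm:sketch}(i), the sketches have $\Ot(\tau^3)$ bits. The only entry of the final table is the largest weight of a matching, and the backward pass finds such a matching. This takes $\Ot(\tau D+\tau^4)$ further rounds.

\emph{Shortest paths.} Let $Z_C$ consist of the source $v_0$. As the table of a piece, use its matrix of distances between terminals, which has $\Ot(\tau^2)$ bits. Gluing and forgetting can be carried out on these matrices. So the upward pass of Lemma~\ref{lem:dp} gives each component $Q$ the distances $\dist_Q$ between the terminals of $P(Q,T(Q))$. Let $T^{\uparrow}$ be the terminal set of the parent of $Q$, or $\{v_0\}$ if $Q$ is the root. For $v\in T(Q)\setminus T^\uparrow$,
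\[
\dist_G(v_0,v)=\min_{u\in T^\uparrow}\big(\dist_G(v_0,u)+\dist_Q(u,v)\big),
\]
because a path from $v_0$ to $v$ stays inside $Q$ after its last vertex in $T^\uparrow$. One broadcast per level, from the top down, therefore gives every node its distance.

\emph{Lower bounds.} Use the network of Section~\ref{sec:lower} with a single path in each bundle and no grid edges. After decreasing $t$ and $d$ by one if necessary, we may assume that both are odd, so that $\ell$ is odd. For matching, give the first edge of path $i$ weight $x_i$, its last edge weight $y_i$, and its other edges weight $1$. All edges at centers have weight $0$. The optimum is $\Gamma(\ell-1)/2+\sum_ix_iy_i$.

For shortest paths, give the edges of the paths weight $0$. Give the edges that join path $i$ to $c_0$ and to $c_t$ the weights $1-x_i$ and $1-y_i$, respectively, and give all remaining edges weight $1$. The distance from $c_0$ to $c_t$ is zero exactly when the inputs intersect. In both cases the value can be sent to $c_0$ in $O(d)$ rounds, and Lemma~\ref{lem:sim} applies as before.
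\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that a network can approximate its treewidth within a constant factor, and compute a corresponding shallow decomposition, in $\Ot(\tau D+\tau^{O(1)})$ rounds. The term $\tau D$ is necessary. The same bounds hold for maximum-weight matching and exact shortest paths.

The main question left open is the additive term. Our lower bound does not exclude an $\Ot(\tau D)$-round algorithm for all $D$, but such an algorithm could not afford to send sketches as large as ours. It would also be interesting to remove the randomness, and to find the best width that can be reached in $\Ot(\tau D+\tau^{O(1)})$ rounds with polynomial local computation.

\end{document}
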